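\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\D}{\mathcal{D}}
\tikzset{vertex/.style={circle,inner sep=2pt,line width=1pt,draw=black,fill=white}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Question}

\title{Pairing strategies for the Maker-Breaker domination game\\ on interval graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Breaker domination game, Dominator and Staller take turns claiming vertices of a graph, and Dominator wins if her vertices end up dominating it. Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau proved that she wins as the second player on an interval graph if and only if the graph has a pairing dominating set. We give a short self-contained proof of this theorem. It is a single induction, whose key step is that a tree has more vertices than edges. We then recover the formulation of the theorem in terms of partitions, and show that the same argument applies to all strongly chordal graphs.
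\end{abstract}

\section{Introduction}

The Maker-Breaker domination game was introduced by Duch\^ene, Gledel, Parreau and Renault~\cite{DGPR}. Two players alternately claim vertices of a graph $G$, no vertex being claimed twice. Dominator wants her vertices to form a dominating set, and Staller wants to prevent this by claiming a whole closed neighborhood. This is a positional game in the tradition of Hales and Jewett~\cite{HJ} and of Erd\H{o}s and Selfridge~\cite{ES}; see~\cite{HKSS} for background. One says that $G$ has \emph{outcome} $\D$, and writes $o(G)=\D$, when Dominator has a winning strategy no matter who starts.

Computing the outcome is $\mathsf{PSPACE}$-complete, already for split graphs~\cite{DGPR}. There is however a simple sufficient condition for outcome $\D$: the existence of a \emph{pairing dominating set}, that is, of disjoint pairs of vertices such that every closed neighborhood contains one of the pairs. The condition is not necessary in general, as the cycle $C_5$ shows, but it is necessary in trees and in cographs~\cite{DGPR}. The main theorem of Bagan, Duch\^ene, Gledel, Lehtil\"a and Parreau~\cite{BDGLP} states that it is necessary in interval graphs. It follows that recognizing the interval graphs of outcome $\D$ is in $\mathsf{NP}$.

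The proof in~\cite[Section~4.3]{BDGLP}, the only one we are aware of, analyzes a minimal counterexample through eight lemmas. It examines the first and last intervals, shows that Dominator can always answer next to Staller's first move, and then considers the first interval that she has to answer on its left. This interval and its answer are shown to be twins, and the graph is cut at these two vertices.

Our purpose is to give a much shorter proof. We keep from~\cite{BDGLP} the idea of cutting the graph where Dominator's answers change direction, and we change two things. First, the vertices that can be claimed and the vertices that must be dominated are allowed to form two arbitrary sets. (Games in which some vertices are dominated in advance are studied, for instance, in~\cite{BDKS}.) After one round we are then in a smaller game of the same kind, so induction turns the rest of Dominator's strategy into a pairing. Second, we read the direction of an answer in a tree in which all closed neighborhoods are connected. Some edge of the tree has its two ends pointing at each other, and this edge is the place to cut. Such trees are classical in the theory of hypertrees and dually chordal graphs~\cite{BDCV}, and the counting argument that finds the edge is folklore. We never need to modify, compare or merge strategies, and we use no lemma from~\cite{BDGLP}.

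Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:interval} contains the whole proof. Section~\ref{sec:more} gives two complements on which that proof does not depend: the pairs can be chosen adjacent, which is the partition form of the theorem in~\cite{BDGLP}, and the theorem extends to strongly chordal graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Throughout, $G=(V,E)$ is a finite simple graph and $N[x]$ is the closed neighborhood of a vertex~$x$. If $G$ is an \emph{interval graph}, we identify each vertex $x$ with a closed real interval $[\min(x),\max(x)]$, so that $N[x]$ is the set of vertices meeting $x$. Thus $y\in N[x]$ if and only if $\min(y)\le\max(x)$ and $\max(y)\ge\min(x)$.

\subsection{Maker-Breaker domination game}

Let $A,B\subseteq V$. In the \emph{game $(A,B)$}, Staller starts, and the players alternately claim vertices of $A$ until none is left. Dominator wins if she has claimed a vertex of $N[x]$ for every $x\in B$. We call $(A,B)$ \emph{winning} if she has a winning strategy. In particular, if $o(G)=\D$, then $(V,V)$ is winning.

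\begin{definition}
A pair $\{u,v\}$ of distinct vertices \emph{covers} a vertex $x$ if $u,v\in N[x]$. A \emph{pairing} of $(A,B)$ is a set of disjoint pairs of vertices of $A$ such that each vertex of $B$ is covered by one of them. A \emph{pairing dominating set} (PDS) of $G$ is a pairing of $(V,V)$.
\end{definition}

Since $u,v\in N[x]$ means $x\in N[u]\cap N[v]$, this is the notion of PDS used in~\cite{BDGLP,DGPR}.

\section{Pairing dominating sets and outcome $\D$ in interval graphs}\label{sec:interval}

\begin{theorem}[{\cite[Theorem~4.6]{BDGLP}}]\label{thm:main}
An interval graph has outcome $\D$ if and only if it has a pairing dominating set.
\end{theorem}

We say that $G$ has the \emph{tree property} if, for every non-empty $A\subseteq V$, there is a tree $T$ with vertex set $A$ such that each non-empty set $N[x]\cap A$, with $x\in V$, is connected in $T$. The edges of $T$ need not be edges of $G$.

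\begin{lemma}\label{lem:tree}
Interval graphs have the tree property.
\end{lemma}

\begin{proof}
List $A$ as $a_1,\dots,a_k$ by non-decreasing left endpoints. For $i\ge2$, join $a_i$ to a \emph{parent}, chosen among $a_1,\dots,a_{i-1}$ with the largest right endpoint. This defines a tree $T$.

Let $a_j$ be the first vertex of $N[x]\cap A$, and let $a_i$ be another one. The parent $p$ of $a_i$ satisfies
\[
\min(p)\le\min(a_i)\le\max(x)\qquad\text{and}\qquad\max(p)\ge\max(a_j)\ge\min(x),
\]
so $p\in N[x]$. Hence, going from parent to parent, we reach $a_j$ from $a_i$ without leaving $N[x]$.
\end{proof}

\begin{lemma}\label{lem:pairing}
If $G$ has the tree property, then every winning game $(A,B)$ has a pairing.
\end{lemma}

\begin{proof}
We use induction on $|A|$. If $B=\emptyset$, the empty pairing works. Otherwise Dominator needs at least one move, so $|A|\ge2$. For each $v\in A$, let $f(v)\in A\setminus\{v\}$ be a winning answer for her when Staller starts with $v$. What remains after these two moves is the game
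\[
\bigl(A\setminus\{v,f(v)\},\ B\setminus N[f(v)]\bigr).
\]
It is winning, so by induction it has a pairing $P_v$.

Let $T$ be a tree on $A$ given by the tree property. Each $v\in A$ selects the first edge of the path from $v$ to $f(v)$ in $T$. Since $T$ has more vertices than edges, some edge $uv$ is selected by both of its ends. Deleting this edge splits $T$ into two components, with vertex sets $A_u\ni u$ and $A_v\ni v$, and we have $f(u)\in A_v$ and $f(v)\in A_u$ (see Figure~\ref{fig:cut}).

Let $P$ consist of $\{u,v\}$, the pairs of $P_u$ contained in $A_u$, and the pairs of $P_v$ contained in $A_v$. These pairs are disjoint, because $P_u$ does not use $u$ and $P_v$ does not use $v$. Now let $x\in B$. If $N[x]$ meets both $A_u$ and $A_v$, then it contains $u$ and $v$, since $N[x]\cap A$ is connected in $T$. Otherwise, by symmetry, $N[x]\cap A\subseteq A_u$. Then $f(u)\notin N[x]$, so $N[x]$ contains a pair of $P_u$, and this pair lies in $A_u$. In both cases a pair of $P$ covers $x$, so $P$ is a pairing of $(A,B)$.
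\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (-2.4,0) ellipse (2 and 1.15);
\draw (2.4,0) ellipse (2 and 1.15);
\node at (-4.9,0) {$A_u$};
\node at (4.9,0) {$A_v$};
\node[vertex,label=left:{$u$}] (u) at (-0.9,0) {};
\node[vertex,label=right:{$v$}] (v) at (0.9,0) {};
\node[vertex,label=below:{$f(u)$}] (fu) at (3.1,0.3) {};
\node[vertex,label=above:{$f(v)$}] (fv) at (-3.1,-0.3) {};
\draw[very thick] (u)--(v);
\draw[->,dashed] (u) to[bend left=28] (fu);
\draw[->,dashed] (v) to[bend left=28] (fv);
\end{tikzpicture}
\caption{Dominator answers $u$ on the side of $v$, and $v$ on the side of $u$. Possibly $f(u)=v$ or $f(v)=u$.}
\label{fig:cut}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $o(G)=\D$, then $(V,V)$ is winning, and Lemmas~\ref{lem:tree} and~\ref{lem:pairing} give a PDS. The converse is the usual pairing strategy~\cite{DGPR}. Given a PDS, Dominator claims the partner of Staller's last vertex whenever it exists and is unclaimed, and plays arbitrarily otherwise. Whoever starts, she obtains a vertex of each pair, hence a vertex of each closed neighborhood.
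\end{proof}

\section{Adjacent pairs and strongly chordal graphs}\label{sec:more}

\subsection{Adjacent pairing dominating sets}

A PDS is \emph{adjacent} if all its pairs are edges of $G$. The next statement is proved for interval graphs in~\cite[Proposition~4.4]{BDGLP}, by exchanging pairs. We also use exchanges, but only need the absence of induced $4$-cycles.

\begin{proposition}\label{prop:adjacent}
If a graph with no induced $C_4$ has a PDS, then it has an adjacent PDS.
\end{proposition}

\begin{proof}
Split a PDS into the set $M$ of its adjacent pairs and the set $Q$ of its other pairs. We empty $Q$ one pair at a time, maintaining three properties: $M$ is a matching of $G$, the pairs of $M\cup Q$ cover $V$, and at most one vertex belongs both to a pair of $M$ and to a pair of $Q$.

Remove from $Q$ the pair containing this shared vertex if there is one, and any pair otherwise. Write the removed pair as $\{u,v\}$, where $u$ is in no pair of $M$. Now $M$ and $Q$ share no vertex. The set $K=N[u]\cap N[v]$ contains neither $u$ nor $v$, and it is a clique because $G$ has no induced $C_4$. If $M$ covers $K$, the three properties hold. Otherwise, let $w\in K$ be a vertex that $M$ does not cover. It is in no pair of $M$, since an edge covers its own ends. Add the edge $\{u,w\}$ to $M$. This edge covers $K$, and only $w$ can now be shared, so the three properties hold again. When $Q$ is empty, $M$ is an adjacent PDS.
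\end{proof}

As observed in~\cite{BDGLP}, an adjacent PDS amounts to a partition of $V$ into parts that each induce a graph with at least two universal vertices. Indeed, we get such a partition by attaching every unpaired vertex to a pair that covers it, and we get an adjacent PDS back by taking two universal vertices in each part. Interval graphs have no induced $C_4$, so Theorem~\ref{thm:main} and Proposition~\ref{prop:adjacent} give the following.

\begin{corollary}[\cite{BDGLP}]
An interval graph has outcome $\D$ if and only if its vertices can be partitioned into sets that each induce a graph with at least two universal vertices.
\end{corollary}

\subsection{Strongly chordal graphs}

Following Farber~\cite{Farber}, a graph is \emph{strongly chordal} if its vertices have an ordering $v_1,\dots,v_n$ such that, for all $i<j$ and $k<\ell$,
\begin{equation}\label{eq:seo}
v_k,v_\ell\in N[v_i]\ \text{ and }\ v_k\in N[v_j]\quad\Longrightarrow\quad v_\ell\in N[v_j].
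\end{equation}
These graphs are chordal, and they include trees, block graphs and interval graphs. The following theorem therefore also contains the equivalence between outcome $\D$ and the existence of a PDS in trees~\cite{DGPR} and in block graphs~\cite{BDGLP}.

\begin{theorem}\label{thm:strong}
A strongly chordal graph has outcome $\D$ if and only if it has a PDS, and if and only if it has an adjacent PDS.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairing}, Proposition~\ref{prop:adjacent} and the pairing strategy, it is enough to check the tree property. This is essentially known~\cite{BDCV}, and we give the short argument. Let $A\subseteq V$ be non-empty, and let $a$ be a vertex of $A$ other than the last one in the ordering. Let $I(a)$ be the set of indices $i$ such that $N[v_i]$ contains both $a$ and a later vertex of $A$. If $I(a)$ is empty, take any later vertex of $A$ as the parent of $a$. Otherwise, take a later vertex of $A$ that lies in $N[v_i]$, where $i=\min I(a)$. Joining each vertex to its parent gives a tree on $A$.

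By~\eqref{eq:seo}, the parent of $a$ lies in $N[v_j]$ for every $j\in I(a)$. Hence every vertex of $N[v_j]\cap A$, except the last one, has its parent in $N[v_j]\cap A$. This set is therefore connected in the tree.
\end{proof}

\begin{corollary}
Deciding whether a strongly chordal graph has outcome $\D$ is in $\mathsf{NP}$.
\end{corollary}

\section{Conclusion and perspectives}

The proof of Lemma~\ref{lem:pairing} uses nothing about the sets $N[x]$ except the tree property. With hyperedges in place of closed neighborhoods, it shows that on any hypergraph with this property, Breaker wins the Maker-Breaker game as the second player only if he has a pairing.

Our induction makes one recursive call for each first move of Staller, so it does not directly give an efficient algorithm. The question of the complexity of finding a PDS in an interval graph, raised in~\cite{BDGLP}, is not answered here. Theorem~\ref{thm:strong} suggests asking it for a larger class.

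\begin{open}
Can one decide in polynomial time whether a strongly chordal graph has a pairing dominating set?
\end{open}

\begin{thebibliography}{9}

\bibitem{BDGLP}
G.~Bagan, E.~Duch\^ene, V.~Gledel, T.~Lehtil\"a and A.~Parreau.
Partition strategies for the Maker-Breaker domination game.
\emph{Algorithmica} 87(2):191--222, 2025. Statement numbers refer to arXiv:2406.15165.

\bibitem{BDCV}
A.~Brandst\"adt, F.~Dragan, V.~Chepoi and V.~Voloshin.
Dually chordal graphs.
\emph{SIAM J. Discrete Math.} 11(3):437--455, 1998.

\bibitem{BDKS}
Cs.~Bujt\'as, P.~Dokyeesun, S.~Klav\v{z}ar and M.~Stojakovi\'c.
Criticality for Maker-Breaker domination games with predomination.
arXiv:2503.11907, 2025.

\bibitem{DGPR}
E.~Duch\^ene, V.~Gledel, A.~Parreau and G.~Renault.
Maker-Breaker domination game.
\emph{Discrete Math.} 343(9):111955, 2020.

\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge.
On a combinatorial game.
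\emph{J. Combin. Theory Ser. A} 14:298--301, 1973.

\bibitem{Farber}
M.~Farber.
Characterizations of strongly chordal graphs.
\emph{Discrete Math.} 43:173--189, 1983.

\bibitem{HJ}
A.~W.~Hales and R.~I.~Jewett.
Regularity and positional games.
\emph{Trans. Amer. Math. Soc.} 106:222--229, 1963.

\bibitem{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c and T.~Szab\'o.
\emph{Positional Games}. Birkh\"auser, 2014.

\end{thebibliography}

\end{document}
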